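\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PSH}{\mathrm{PSH}}

\begin{document}

\title{A closed formula for the geodesic metrics in big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\te$ represent a big cohomology class on a compact K\"ahler manifold $X$. Gupta proved that for $p\geq 1$ the space $\E^p(X,\te)$ carries a complete metric $d_p$ for which weak geodesics are metric geodesics. We give a short proof. The metric is defined by a closed formula in the Monge--Amp\`ere energies of the envelopes $P(u+\tau,v)$, $\tau\in\R$, and no reduction to K\"ahler classes, nef classes or analytic singularities is needed. The formula also gives direct proofs of Busemann convexity and, for $p>1$, of uniform convexity.
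\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold. The search for canonical metrics led Mabuchi, Semmes and Donaldson to a Riemannian structure on the space of K\"ahler potentials, and Chen \cite{Che00} showed that its length distance separates points. Darvas \cite{Dar17,Dar15} treated the $L^p$ Finsler distances $d_p$ for all $p\geq1$. He identified their completions with the finite energy spaces $\E^p(X,\omega)$, and showed that weak geodesics are metric geodesics there.

If a form $\te$ represents a class that is only big, there may be no smooth potentials to start from. For $p=1$, Darvas--Di Nezza--Lu \cite{DDL18c} got around this by taking Darvas's formula
\begin{equation}\label{eq:d1}
d_1(u,v)=I(u)+I(v)-2I(P(u,v))
\end{equation}
as a definition. Here $I$ is the Monge--Amp\`ere energy and $P(u,v)$ is the rooftop envelope; see Section~\ref{sec:prelim}. Trusiani \cite{Tru22} extended this to prescribed singularities. For $p>1$, Di Nezza--Lu \cite{DNL20} handled big and nef classes by perturbing them to K\"ahler classes, and Xia \cite{Xia19} built a locally complete metric for prescribed singularities, leaving the existence of geodesics open. The case of an arbitrary big class was settled by Gupta \cite{Gup25}. He approximates the minimal singularity type by analytic ones, resolves these to reach the setting of \cite{DNL20}, and passes to the limit using the distance formula of \cite{DNL22} for potentials of finite entropy.

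We show that all of these steps can be replaced by an analogue of \eqref{eq:d1}. For $u,v\in\E^1(X,\te)$ and $\tau\geq0$, put
\begin{equation}\label{eq:D}
D_\tau(u,v)=I(u)+I(v)-I(P(u+\tau,v))-I(P(u,v+\tau)).
\end{equation}
Then $d_1=D_0$, and for $p>1$ we define
\begin{equation}\label{eq:dp}
d_p(u,v)^p=p(p-1)\int_0^\infty \tau^{p-2}D_\tau(u,v)\,d\tau .
\end{equation}
With this definition we reprove the main theorem of \cite{Gup25}.

\begin{thm}\label{thm:main}
Let $\te$ be a smooth closed real $(1,1)$-form whose class is big, and let $p\geq1$. Then $d_p$ is a complete metric on $\E^p(X,\te)$. The weak geodesic $u_t$ joining $u_0,u_1\in\E^p(X,\te)$ lies in $\E^p(X,\te)$, and
\[
d_p(u_s,u_t)=|t-s|\,d_p(u_0,u_1),\qquad s,t\in[0,1].
\]
\end{thm}

Theorem~\ref{thm:agree} shows that $d_p$ is the metric of \cite{Gup25}, and that it recovers those of \cite{Dar15} and \cite{DNL20}.

\subsection{Uniform convexity}
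Calabi--Chen \cite{CC02} proved that the space of K\"ahler potentials is non-positively curved for $d_2$, and Darvas--Lu \cite{DL20} proved that $\E^p(X,\omega)$ is uniformly convex for $p>1$. Gupta carried their inequalities through his approximations to big classes. We prove them directly, without assuming the K\"ahler case.

\begin{thm}\label{thm:uc}
Let $p>1$ and $u,v_0,v_1\in\E^p(X,\te)$, and let $v_\la$, $\la\in[0,1]$, be the weak geodesic joining $v_0$ and $v_1$. Then
\begin{align*}
d_p(u,v_\la)^2&\leq(1-\la)d_p(u,v_0)^2+\la d_p(u,v_1)^2-(p-1)\la(1-\la)d_p(v_0,v_1)^2&&\text{if }p\leq2,\\
d_p(u,v_\la)^p&\leq(1-\la)d_p(u,v_0)^p+\la d_p(u,v_1)^p-\la^{p/2}(1-\la)^{p/2}d_p(v_0,v_1)^p&&\text{if }p\geq2.
\end{align*}
In particular, $(\E^2(X,\te),d_2)$ is a $\mathrm{CAT}(0)$ space.
\end{thm}

\subsection{Strategy of the proof}
Suppose for a moment that $u,v$ are functions on a probability space, that $I$ is the integral, and that $P$ is the minimum. Then $D_\tau(u,v)=\int(|u-v|-\tau)_+$, and \eqref{eq:dp} is the $L^p$ distance, because
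\begin{equation}\label{eq:power}
x_+^p=p(p-1)\int_0^\infty\tau^{p-2}(x-\tau)_+\,d\tau,\qquad x\in\R,\ p>1.
\end{equation}
Two properties of this model survive for potentials:
\begin{align*}
D_{a+b}(u,w)&\leq D_a(u,v)+D_b(v,w),\\
D_{(1-t)a+tb}(u_t,v_t)&\leq(1-t)D_a(u_0,v_0)+tD_b(u_1,v_1),
\end{align*}
where $u_t,v_t$ are weak geodesics. Both come from adding constants to the potentials in an inequality for the energy. Integrating them along a suitable half-line in the $(a,b)$-plane gives the triangle inequality and the convexity of $d_p$ along weak geodesics. These two facts force weak geodesics to be metric geodesics. Completeness passes from $d_1$ to $d_p$ by Fatou's lemma.

For Theorem~\ref{thm:uc} we construct, at each potential $m$, a $1$-Lipschitz map to an $L^p$ space that preserves distances from $m$. The inequalities are then inherited from $L^p$.

Several of the ingredients are borrowed. The arguments for $p=1$ go back to \cite{Dar15,DDL18c} and \cite{BDL17}; we include their short proofs and credit them as they occur. Reading the distribution of $\dot u_0$ from the envelopes $P(u_0,u_1-\tau)$ is an idea of Darvas \cite{Dar17,Dar15}, also used in \cite{DNL20,Gup25}, and this distribution was studied earlier by Berndtsson \cite{Ber09}. In non-Archimedean geometry, $d_p$ is obtained from a relative spectral measure, which has been studied together with rooftop envelopes \cite{BJ18,Ino22}. Passing from $L^1$ to $L^p$ estimates by truncation is classical \cite{BS73}. What we have not found in the literature is the use of \eqref{eq:dp} as a definition, with the resulting proof of Theorem~\ref{thm:main}, and the map of Section~\ref{sec:log}.

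\subsection{Organization}
Section~\ref{sec:prelim} lists the standard facts that we use; none of them concerns a metric. Sections~\ref{sec:metric} and~\ref{sec:properties} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:log} constructs the map to $L^p$ and compares $d_p$ with the earlier metrics. Section~\ref{sec:uc} proves Theorem~\ref{thm:uc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-pluripolar measures}
Let $n=\dim X$. We write $\PSH(X,\te)$ for the set of $\te$-psh functions other than $-\infty$, and $V_\te$ for its largest non-positive element. A potential has \emph{minimal singularities} if it differs from $V_\te$ by a bounded function. The non-pluripolar Monge--Amp\`ere measure of $u$ is denoted $\te_u^n$. Replacing $(\te,u)$ by $(c\te,cu)$ multiplies $d_p^p$ by $c^{n+p}$, so we may and do assume that $\int_X\te^n_{V_\te}=1$.

The measure $\te_u^n$ does not charge pluripolar sets, so differences of potentials are defined almost everywhere. It is \emph{local in the plurifine topology}: if $u=v$ on a plurifine open set $O$, then $\one_O\te_u^n=\one_O\te_v^n$. By multilinearity, $\te^n_{(u+v)/2}\geq2^{-n}\te_u^n$. For these facts see \cite[Section 1]{BEGZ10}. We also use the maximum principle \cite[Lemma 2.9]{DDL23}:
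\begin{equation}\label{eq:max}
u\leq v\quad\Longrightarrow\quad\one_{\{u=v\}}\te_u^n\leq\one_{\{u=v\}}\te_v^n .
\end{equation}

\subsection{Finite energy classes}
For $p\geq1$, set
\[
\E^p=\E^p(X,\te)=\Big\{u\in\PSH(X,\te):\int_X\te_u^n=1,\ \int_X|u-V_\te|^p\,\te_u^n<\infty\Big\}\subset\E^1 .
\]
If $u$ has minimal singularities, its Monge--Amp\`ere energy is
\[
I(u)=\frac1{n+1}\sum_{k=0}^n\int_X(u-V_\te)\,\te_u^k\wedge\te_{V_\te}^{n-k},
\]
and in general $I(u)=\lim_jI(\max(u,V_\te-j))$.

\begin{thm}[{\cite[Section 2]{BEGZ10}, \cite[Section 2.1]{DDL18c}}]\label{thm:energy}
The functional $I$ is non-decreasing and concave, $I(u+c)=I(u)+c$, and $\E^1=\{I>-\infty\}$. It is continuous along decreasing sequences, and along sequences in $\E^1$ that increase almost everywhere to an element of $\E^1$. For $u,v\in\E^1$,
\begin{equation}\label{eq:concave}
\int_X(v-u)\,\te_v^n\leq I(v)-I(u)\leq\int_X(v-u)\,\te_u^n,
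\end{equation}
and both integrals converge absolutely.
\end{thm}

Since $I(u)\leq\sup_Xu$, a decreasing sequence whose energy is bounded below has its limit in $\E^1$. The \emph{domination principle} \cite[Proposition 2.4]{DDL18a} says that if $u,v\in\E^1$ and $v\leq u$ almost everywhere for $\te_u^n$, then $v\leq u$ on $X$.

\subsection{Envelopes}
For an upper semicontinuous function $f$, let $P(f)$ be the largest $\te$-psh function below $f$. We write $P(u_1,\dots,u_k)=P(\min_iu_i)$.

\begin{thm}[{\cite[Theorem 2.10]{DDL18a}, \cite[Lemma 3.7]{DDL18b}}]\label{thm:roof}
If $u,v\in\E^1$, then $P(u,v)\in\E^1$, and $\te^n_{P(u,v)}$ is carried by $\{P(u,v)=u\}\cup\{P(u,v)=v\}$.
\end{thm}

\subsection{Weak geodesics}\label{subsec:geod}
A curve $(0,1)\ni t\mapsto w_t\in\PSH(X,\te)$ is a \emph{subgeodesic} if $(x,z)\mapsto w_{\operatorname{Re}z}(x)$ is psh with respect to the pull-back of $\te$ to $X\times\{0<\operatorname{Re}z<1\}$. Such a curve is convex in $t$. The \emph{weak geodesic} $u_t$ joining $u_0,u_1\in\E^1$ is the largest subgeodesic with $\limsup_{t\to i}u_t\leq u_i$ for $i=0,1$. It exists and satisfies $P(u_0,u_1)\leq u_t\leq(1-t)u_0+tu_1$, so it lies in $\E^1$; see \cite[Section 2.3]{DDL18c}.

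By the definition, $u_t$ is non-decreasing in its endpoints, and $u_t+(1-t)a+tb$ is the weak geodesic joining $u_0+a$ and $u_1+b$. Constant curves are weak geodesics. The restriction of $u_t$ to a subinterval is, after an affine change of parameter, the weak geodesic joining its own endpoints. Indeed, the maximum of $u_t$ and a competitor on the subinterval extends by $u_t$ to a competitor on $(0,1)$.

\begin{thm}[{\cite[Theorem 3.12]{DDL18a}}]\label{thm:affine}
Along a weak geodesic in $\E^1$ we have $I(u_t)=(1-t)I(u_0)+tI(u_1)$.
\end{thm}

The reference treats endpoints with minimal singularities. In general, the weak geodesics with endpoints $\max(u_i,V_\te-j)$ decrease to a subgeodesic that lies between $u_t$ and $(1-t)u_0+tu_1$, hence to $u_t$. Theorem~\ref{thm:energy} then gives the statement.

The last two facts are needed only in Sections~\ref{sec:log} and~\ref{sec:uc}. First, if $u_0,u_1$ have minimal singularities, then $|u_t-u_s|\leq|t-s|\sup|u_0-u_1|$ for $s,t\in[0,1]$, outside the pluripolar set $\{V_\te=-\infty\}$ \cite[Lemma 3.1]{DDL18a}. Second, by Kiselman's minimum principle \cite{Kis78}, the infimum of a subgeodesic over an open interval of values of $t$ is $\te$-psh or identically $-\infty$.

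\section{The metric on $\E^p(X,\te)$}\label{sec:metric}

For $u,v\in\E^1$, define
\[
\Delta(u,v)=I(v)-I(P(u,v))\geq0 .
\]
This quantity vanishes when $v\leq u$, is non-increasing in $u$, and is unchanged when the same constant is added to $u$ and $v$. We can write \eqref{eq:D} as
\[
D_\tau(u,v)=\Delta(u+\tau,v)+\Delta(v+\tau,u).
\]
Thus $D_\tau(u,v)$ is non-negative, symmetric in $u,v$, and non-increasing in $\tau$. So $d_p$ is defined and symmetric on all of $\E^1$, with values in $[0,\infty]$, and $d_p(u,u)=0$.

\subsection{The triangle inequality}
For $u,w\in\E^1$, consider the measure
\[
\nu(u,w)=\one_{\{P(u,w)=u\}}\,\te^n_{P(u,w)} .
\]
By \eqref{eq:max}, we have $\nu(u,w)\leq\te_u^n$. The next two lemmas are a version of the argument of \cite[Section 3.1]{DDL18c}, which builds on \cite{LN15}.

\begin{lem}\label{lem:contact}
For all $u,v,w\in\E^1$,
\[
I(P(v,w))-I(P(u,w))\leq\int_X(v-u)\,d\nu(u,w).
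\]
\end{lem}

\begin{proof}
Let $\varphi=P(u,w)$. By \eqref{eq:concave}, the left side is at most $\int_X(P(v,w)-\varphi)\,\te_\varphi^n$. On $\{\varphi=u\}$ the integrand is at most $v-u$. At $\te^n_\varphi$-almost every other point we have $\varphi=w$ by Theorem~\ref{thm:roof}, and there the integrand is at most $0$.
\end{proof}

\begin{lem}\label{lem:Delta}
For all $u,v,w\in\E^1$ we have $\Delta(u,w)\leq\Delta(u,v)+\Delta(v,w)$.
\end{lem}

\begin{proof}
Let $\varphi=P(u,v)$. Fix $N\geq1$, and set $\varphi_k=\varphi+\frac kN(v-\varphi)\in\E^1$ for $0\leq k\leq N$. Since $\varphi\leq v$, Lemma~\ref{lem:contact} gives
\[
I(P(\varphi_{k+1},w))-I(P(\varphi_k,w))\leq\frac1N\int_X(v-\varphi)\,\te^n_{\varphi_k},\qquad 0\leq k<N.
\]
For $k\geq1$ the right side is at most $I(\varphi_k)-I(\varphi_{k-1})$, by \eqref{eq:concave}. For $k=0$ it tends to $0$ as $N\to\infty$. Summing over $k$ and letting $N\to\infty$, we get
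\[
I(P(v,w))-I(P(\varphi,w))\leq I(v)-I(\varphi)=\Delta(u,v).
\]
As $P(\varphi,w)\leq P(u,w)$, it follows that $\Delta(u,w)\leq I(w)-I(P(\varphi,w))\leq\Delta(v,w)+\Delta(u,v)$.
\end{proof}

Apply Lemma~\ref{lem:Delta} to the triples $(u+a+b,\,v+b,\,w)$ and $(w+a+b,\,v+a,\,u)$, and add. This gives
\begin{equation}\label{eq:Dtri}
D_{a+b}(u,w)\leq D_a(u,v)+D_b(v,w),\qquad a,b\geq0 .
\end{equation}

The passage from $D_\tau$ to $d_p$ is the following calculus lemma. For a non-increasing $F:[0,\infty)\to[0,\infty)$, let $N_1(F)=F(0)$, and let $N_p(F)^p=p(p-1)\int_0^\infty\tau^{p-2}F(\tau)\,d\tau$ if $p>1$. Thus $d_p(u,v)$ is $N_p$ of the function $\tau\mapsto D_\tau(u,v)$.

\begin{lem}\label{lem:mink}
Let $F,G,H$ be such functions and let $\alpha,\beta>0$. If $H(\alpha a+\beta b)\leq\alpha F(a)+\beta G(b)$ for all $a,b\geq0$, then $N_p(H)\leq\alpha N_p(F)+\beta N_p(G)$.
\end{lem}

\begin{proof}
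For $p=1$, take $a=b=0$. For $p>1$, let $A>N_p(F)$ and $B>N_p(G)$ be real numbers, and put $C=\alpha A+\beta B$. Take $a=A\tau$ and $b=B\tau$, and integrate against $p(p-1)\tau^{p-2}d\tau$:
\[
C^{1-p}N_p(H)^p\leq\alpha A^{1-p}N_p(F)^p+\beta B^{1-p}N_p(G)^p\leq\alpha A+\beta B=C .
\]
Hence $N_p(H)\leq C$.
\end{proof}

By \eqref{eq:Dtri} and Lemma~\ref{lem:mink} with $\alpha=\beta=1$, \emph{the function $d_p$ satisfies the triangle inequality on $\E^1$.}

\subsection{Finiteness and non-degeneracy}
The use of the average $(u+v)/2$ in the next lemma comes from \cite{Dar15}.

\begin{lem}\label{lem:compare}
Let $u,v\in\E^1$ and $p\geq1$.
\begin{enumerate}
\item[(i)] $\int_X(v-u)_+\,\te_v^n\leq\Delta(u,v)\leq\int_X(v-u)_+\,\te_u^n$.
\item[(ii)] If $u\leq v$, then $2^{-n-p}\int_X(v-u)^p\,\te_u^n\leq d_p(u,v)^p\leq\int_X(v-u)^p\,\te_u^n$.
\item[(iii)] $d_1(u,v)\leq3d_p(u,v)$.
\end{enumerate}
\end{lem}

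\begin{proof}
(i) The lower bound follows from \eqref{eq:concave}, because $v-P(u,v)\geq(v-u)_+$. The upper bound follows from Lemma~\ref{lem:contact} for the triple $(u,\max(u,v),v)$.

(ii) Here $D_\tau(u,v)=\Delta(u+\tau,v)$. Let $w=(u+v)/2$. Since $w\leq v$, Lemma~\ref{lem:Delta} gives $\Delta(u+\tau,w)\leq\Delta(u+\tau,v)$. Using (i) and $\te_w^n\geq2^{-n}\te_u^n$, we obtain
\[
2^{-n}\int_X\Big(\frac{v-u}2-\tau\Big)_+\te_u^n\leq\Delta(u+\tau,w)\leq D_\tau(u,v)\leq\int_X(v-u-\tau)_+\,\te_u^n .
\]
Take $\tau=0$ if $p=1$, and integrate using \eqref{eq:power} if $p>1$.

(iii) Let $p>1$ and $\tau>d_p(u,v)$. Monotonicity in $\tau$ gives $p\tau^{p-1}D_\tau(u,v)\leq d_p(u,v)^p$, so $D_\tau(u,v)\leq\tau$. Both envelopes in \eqref{eq:D} are at most $P(u,v)+\tau$. Hence $d_1(u,v)\leq D_\tau(u,v)+2\tau\leq3\tau$.
\end{proof}

\begin{thm}\label{thm:metric}
We have $\E^p=\{u\in\E^1:d_p(u,V_\te)<\infty\}$, and $d_p$ is a metric on this set.
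\end{thm}

\begin{proof}
By Lemma~\ref{lem:compare}(ii), $d_p(u,u+c)\leq|c|$, so both sets are stable under adding constants. We may therefore assume that $u\leq V_\te$, and then the first claim is Lemma~\ref{lem:compare}(ii) with $v=V_\te$. By the triangle inequality, $d_p$ is finite on $\E^p$.

Suppose that $d_p(u,v)=0$, and let $\varphi=P(u,v)$. By Lemma~\ref{lem:compare}(iii), $I(u)=I(\varphi)=I(v)$. So $d_1(\varphi,u)=0$, and $u=\varphi$ almost everywhere for $\te_\varphi^n$ by Lemma~\ref{lem:compare}(ii). The domination principle gives $u=\varphi$. In the same way $v=\varphi$.
\end{proof}

\section{Properties of the metric}\label{sec:properties}

\begin{thm}\label{thm:complete}
The metric space $(\E^p,d_p)$ is complete.
\end{thm}

\begin{proof}
Let $(u_j)$ be a Cauchy sequence. By Lemma~\ref{lem:compare}(iii), we may pass to a subsequence with $d_1(u_j,u_{j+1})\leq2^{-j}$. We first find a $d_1$-limit, by the argument of \cite{Dar15,DDL18c}.

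For $k\geq j$, let $v_{j,k}=P(u_j,\dots,u_k)$. Since $v_{j,k}\leq u_k$, Lemma~\ref{lem:Delta} gives
\[
I(v_{j,k})-I(v_{j,k+1})=\Delta(u_{k+1},v_{j,k})\leq\Delta(u_{k+1},u_k)\leq2^{-k}.
\]
So as $k\to\infty$, the potentials $v_{j,k}$ decrease to some $v_j\in\E^1$ with $d_1(u_j,v_j)=I(u_j)-I(v_j)\leq2^{1-j}$.

The sequence $(v_j)$ is increasing and $d_1$-bounded. By Lemma~\ref{lem:compare}(ii), the integrals $\int_X(v_j-v_1)\,\te^n_{v_1}$ are bounded, so the set $\{\lim_jv_j<\infty\}$ is not pluripolar. It follows that $\sup_Xv_j$ is bounded. Otherwise we could choose $j_k$ with $\sup_Xv_{j_k}\geq4^k$, and the potential $\sum_{k\geq1}2^{-k}(v_{j_k}-\sup_Xv_{j_k})\in\PSH(X,\te)$ would equal $-\infty$ on that set. Hence $v_j$ increases almost everywhere to some $u\in\E^1$, and $d_1(v_j,u)=I(u)-I(v_j)\to0$. Thus $d_1(u_j,u)\to0$.

Now let $p>1$. By \eqref{eq:Dtri}, $D_\tau(u_j,u)\leq D_\tau(u_j,u_k)+d_1(u_k,u)$. Letting $k\to\infty$ and using Fatou's lemma in \eqref{eq:dp}, we get
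\[
d_p(u_j,u)\leq\liminf_{k\to\infty}d_p(u_j,u_k).
\]
So $d_p(u_j,u)\to0$, and $u\in\E^p$ by Theorem~\ref{thm:metric}.
\end{proof}

The next result is Busemann convexity. For K\"ahler classes it is due to Berman--Darvas--Lu \cite{BDL17} when $p=1$, whose argument gives \eqref{eq:Deltaconvex} below, and to Chen--Cheng \cite{CC18} for all $p$. For big classes it is due to Gupta \cite{Gup24}.

\begin{thm}\label{thm:busemann}
If $u_t$ and $v_t$ are weak geodesics in $\E^1$, then for $0<t<1$,
\[
d_p(u_t,v_t)\leq(1-t)d_p(u_0,v_0)+t\,d_p(u_1,v_1).
\]
\end{thm}

\begin{proof}
Let $w_t$ be the weak geodesic joining $P(u_0,v_0)$ and $P(u_1,v_1)$. It lies below $u_t$ and $v_t$, so $w_t\leq P(u_t,v_t)$. Applying Theorem~\ref{thm:affine} to $v_t$ and $w_t$, we find
\begin{equation}\label{eq:Deltaconvex}
\Delta(u_t,v_t)\leq I(v_t)-I(w_t)=(1-t)\Delta(u_0,v_0)+t\Delta(u_1,v_1).
\end{equation}
Use this with the weak geodesic $u_t+(1-t)a+tb$ in place of $u_t$, do the same with $u$ and $v$ exchanged, and add. The result is
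\[
D_{(1-t)a+tb}(u_t,v_t)\leq(1-t)D_a(u_0,v_0)+tD_b(u_1,v_1),\qquad a,b\geq0 .
\]
Lemma~\ref{lem:mink} with $\alpha=1-t$ and $\beta=t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:metric} and~\ref{thm:complete}, only the statement about geodesics remains. Let $\ell=d_p(u_0,u_1)$. Theorem~\ref{thm:busemann} with the constant curve $v_t=u_0$ gives $d_p(u_0,u_t)\leq t\ell$. In particular $u_t\in\E^p$. For $0\leq s<t\leq1$, the same estimate for the restricted geodesic running from $u_t$ back to $u_0$ gives
\[
d_p(u_s,u_t)\leq\frac{t-s}{t}\,d_p(u_0,u_t)\leq(t-s)\ell .
\]
Equality must hold, because
\[
\ell\leq d_p(u_0,u_s)+d_p(u_s,u_t)+d_p(u_t,u_1)\leq s\ell+d_p(u_s,u_t)+(1-t)\ell .\qedhere
\]
\end{proof}

We record one more property for use in the remaining sections.

\begin{lem}\label{lem:decreasing}
If $u_j,u\in\E^p$ and $u_j\searrow u$, then $d_p(u_j,u)\to0$.
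\end{lem}

\begin{proof}
We have $D_\tau(u,u_j)\leq D_0(u,u_j)=I(u_j)-I(u)\to0$. By Lemma~\ref{lem:Delta}, also $D_\tau(u,u_j)=\Delta(u+\tau,u_j)\leq\Delta(u+\tau,u_1)=D_\tau(u,u_1)$. If $p>1$, apply dominated convergence in \eqref{eq:dp}.
\end{proof}

\section{A contraction to $L^p$ and a consequence}\label{sec:log}

Fix $m\in\E^1$. We attach to each $u\in\E^1$ a function $\Lambda(u)$ that plays the role of the initial velocity of the geodesic from $m$ to $u$. To allow for irregular $m$, this function lives on $\Omega=X\times(0,1)$, with the probability measure $\mu=\te_m^n\otimes ds$. Norms $\|\cdot\|_p$ refer to $\mu$, and relations between functions or sets in $\Omega$ hold up to null sets.

Let $\rho_u:X\to[0,1]$ be a Borel density of $\nu(m,u)$ with respect to $\te_m^n$. If $u\leq v$, then $P(m,u)\leq P(m,v)\leq m$, and the three functions agree on $\{P(m,u)=m\}$. So $\rho_u\leq\rho_v$ almost everywhere, by \eqref{eq:max}. Define
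\[
\Lambda(u)(x,s)=\sup\{\tau\in\Q:s<\rho_{u-\tau}(x)\}\in[-\infty,\infty].
\]
By the monotonicity of $\rho$, for every real $\tau$ we have
\begin{equation}\label{eq:levels}
\{\Lambda(u)>\tau\}\subset\{(x,s):s<\rho_{u-\tau}(x)\}\subset\{\Lambda(u)\geq\tau\}.
\end{equation}

\begin{thm}\label{thm:log}
Let $u,v\in\E^1$, $c\in\R$ and $p\geq1$.
\begin{enumerate}
\item[(i)] $\Lambda(u+c)=\Lambda(u)+c$, and $u\leq v$ implies $\Lambda(u)\leq\Lambda(v)$.
\item[(ii)] $\Lambda(u)$ is integrable, and $\int_\Omega\Lambda(u)\,d\mu=I(u)-I(m)$.
\item[(iii)] $\|\Lambda(u)\|_p=d_p(m,u)$. In particular $\Lambda(m)=0$.
\item[(iv)] $\|\Lambda(u)-\Lambda(v)\|_p\leq d_p(u,v)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from \eqref{eq:levels} and the monotonicity of $\rho$.

Let $G(\tau)=I(P(m+\tau,u))$. Since $\nu(m+\tau,u)=\nu(m,u-\tau)$, Lemma~\ref{lem:contact} gives
\[
G(\sigma)-G(\tau)\leq(\sigma-\tau)\int_X\rho_{u-\tau}\,\te_m^n,\qquad\sigma,\tau\in\R .
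\]
So $G$ is concave, and by \eqref{eq:levels} we have $G'(\tau)=\mu\{\Lambda(u)>\tau\}$ for almost every $\tau$. By Lemma~\ref{lem:compare}(i) and dominated convergence,
\begin{align*}
\Delta(m+\tau,u)&=I(u)-G(\tau)\to0&&\text{as }\tau\to+\infty,\\
\Delta(u,m+\tau)&=I(m)+\tau-G(\tau)\to0&&\text{as }\tau\to-\infty .
\end{align*}
Integrating $G'$ over $(\tau,\infty)$ and $1-G'$ over $(-\infty,\tau)$, we obtain for all $\tau\in\R$
\[
\Delta(m+\tau,u)=\int_\Omega(\Lambda(u)-\tau)_+\,d\mu,\qquad\Delta(u,m+\tau)=\int_\Omega(\tau-\Lambda(u))_+\,d\mu .
\]
Subtracting these at $\tau=0$ gives (ii). They also give $D_\tau(m,u)=\int_\Omega(|\Lambda(u)|-\tau)_+\,d\mu$ for $\tau\geq0$, and (iii) follows from \eqref{eq:power}.

Part (iv) follows from (i) and (ii) by the argument of Crandall--Tartar \cite{CT80}. Let $\tau\geq0$ and $\varphi=P(u+\tau,v)$. Then $\Lambda(\varphi)\leq\min(\Lambda(u)+\tau,\Lambda(v))$, so
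\[
\int_\Omega(\Lambda(v)-\Lambda(u)-\tau)_+\,d\mu\leq\int_\Omega(\Lambda(v)-\Lambda(\varphi))\,d\mu=\Delta(u+\tau,v).
\]
Adding the symmetric inequality gives $\int_\Omega(|\Lambda(u)-\Lambda(v)|-\tau)_+\,d\mu\leq D_\tau(u,v)$, and we conclude by \eqref{eq:power}.
\end{proof}

\subsection{Comparison with the earlier metrics}
In this subsection only, we use a theorem of Di Nezza--Trapani \cite{DNT21}. Let $f$ be continuous with bounded Laplacian, and let $\varphi\leq f$ be $\te$-psh. Then
\begin{equation}\label{eq:DNT}
\one_{\{\varphi=f\}}\te_\varphi^n=\one_{\{\varphi=f\}}\te_f^n,\qquad\te^n_{P(f)}=\one_{\{P(f)=f\}}\te_f^n .
\end{equation}

\begin{thm}\label{thm:agree}
Let $u_0=P(f)$ with $f$ as above, let $u_1$ have minimal singularities, and let $u_t$ be the weak geodesic joining them. Then
\begin{equation}\label{eq:speed}
d_p(u_0,u_1)^p=\int_X|\dot u_0|^p\,\te^n_{u_0}.
\end{equation}
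Consequently, up to the normalization of the volume, $d_p$ is the metric of \cite{Dar15} in a K\"ahler class, that of \cite{DNL20} in a big and nef class, and that of \cite{Gup25} in any big class.
\end{thm}

\begin{proof}
Take $m=u_0$. Let $\tau\in\R$ and $\varphi=P(u_0,u_1-\tau)$, so that $\varphi\leq u_0\leq f$. The measure $\nu(u_0,u_1-\tau)\leq\te^n_{u_0}$ is carried by $\{u_0=f\}$. Hence \eqref{eq:DNT} gives
\[
\nu(u_0,u_1-\tau)=\one_{\{\varphi=f\}}\te_\varphi^n=\one_{\{\varphi=f\}}\te_f^n=\one_{\{\varphi=u_0\}}\te_{u_0}^n .
\]
As observed in \cite{Dar17}, we have $\varphi=\inf_{0<t<1}(u_t-t\tau)$. Indeed, $\varphi+t\tau$ is a competitor in the definition of $u_t$, while the infimum is $\te$-psh by Kiselman's principle and lies below $u_0$ and $u_1-\tau$. By convexity in $t$, it follows that $\{\varphi=u_0\}=\{\dot u_0\geq\tau\}$ outside $\{V_\te=-\infty\}$. So $\rho_{u_1-\tau}=\one_{\{\dot u_0\geq\tau\}}$, that is, $\Lambda(u_1)(x,s)=\dot u_0(x)$. Now \eqref{eq:speed} is Theorem~\ref{thm:log}(iii).

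Each of the three earlier metrics is given by \eqref{eq:speed} on a class of potentials $P(f)$ with $f$ smooth, and is recovered on $\E^p$ by taking limits along decreasing sequences from that class. By Lemma~\ref{lem:decreasing}, these limits equal $d_p$.
\end{proof}

\section{Uniform convexity}\label{sec:uc}

We use the corresponding inequalities in $L^p$. For $A,B\in L^p$ and $\la\in[0,1]$,
\begin{align}
\|(1-\la)A+\la B\|_p^2+(p-1)\la(1-\la)\|A-B\|_p^2&\leq(1-\la)\|A\|_p^2+\la\|B\|_p^2&&(1<p\leq2),\label{eq:Lp1}\\
\|(1-\la)A+\la B\|_p^p+\la^{p/2}(1-\la)^{p/2}\|A-B\|_p^p&\leq(1-\la)\|A\|_p^p+\la\|B\|_p^p&&(p\geq2).\label{eq:Lp2}
\end{align}
For $\la=1/2$, \eqref{eq:Lp1} is proved in \cite{BCL94}. That case shows that the continuous function $\la\mapsto\|(1-\la)A+\la B\|_p^2-(p-1)\la^2\|A-B\|_p^2$ is midpoint convex, which gives \eqref{eq:Lp1} for all $\la$. Inequality \eqref{eq:Lp2} holds pointwise. It is an identity for $p=2$, and for $p>2$ one combines this identity with $x^p+y^p\leq(x^2+y^2)^{p/2}$ and the convexity of $x\mapsto x^{p/2}$.

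The plan is modelled on the use of retractions onto apartments by Bruhat--Tits \cite{BT72}. We want a base point near $v_\la$ from which the two ends of the geodesic lie in almost opposite directions. We find one by averaging the geodesic in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Let $0<\la<1$. By Lemma~\ref{lem:decreasing} and Theorem~\ref{thm:busemann}, it is enough to treat the endpoints $\max(v_i,V_\te-j)$. So assume that $v_0,v_1$ have minimal singularities. We work on the plurifine open set $\{V_\te>-\infty\}$, where $|v_t-v_s|\leq C|t-s|$. For $0<\delta<1$, set
\[
w_t=\int_0^1v_{(1-\delta)t+\delta r}\,dr,\qquad t\in[0,1].
\]
This curve is a uniform limit of averages of subgeodesics, so it is a subgeodesic with $\te$-psh endpoints. It is $C$-Lipschitz in $t$, and $|w_t-v_t|\leq C\delta$. Hence $d_p(w_t,v_t)\leq3C\delta$, by Lemma~\ref{lem:compare}(ii) and the triangle inequality through $v_t+C\delta$. It is also differentiable in $t$, and
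\[
h:=\dot w_\la=\frac{1-\delta}{\delta}\big(v_{(1-\delta)\la+\delta}-v_{(1-\delta)\la}\big)
\]
is plurifine continuous. Let $\Lambda$ be the map of Section~\ref{sec:log} with base point $m=w_\la$. We claim that
\begin{equation}\label{eq:opposite}
\Lambda(w_1)\geq(1-\la)h,\qquad\Lambda(w_0)\geq-\la h .
\end{equation}

For $a\in\Q$, the function $\psi=\inf_{\la<t<1}(w_t-a(t-\la))$ is $\te$-psh by Kiselman's principle. Letting $t\to\la$ and $t\to1$, we see that
\[
\psi\leq P\big(m,w_1-(1-\la)a\big)\leq m .
\]
On the plurifine open set $O=\{h>a\}$, convexity in $t$ gives $\psi=m$, so the envelope equals $m$ there. By locality, $\rho_{w_1-(1-\la)a}=1$ almost everywhere on $O$. By \eqref{eq:levels}, $\Lambda(w_1)\geq(1-\la)a$ on $O\times(0,1)$. Varying $a$ gives the first inequality in \eqref{eq:opposite}, and reversing $t$ gives the second.

Let $g=(1-\la)\Lambda(w_0)+\la\Lambda(w_1)$. By \eqref{eq:opposite}, $g\geq0$. Since $w_0,w_1\leq m+C$, we also have $g\leq C$. Theorem~\ref{thm:log}(ii) and Theorem~\ref{thm:affine} for $v_t$ give
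\[
\int_\Omega g\,d\mu=(1-\la)I(w_0)+\la I(w_1)-I(w_\la)\leq2C\delta .
\]
Therefore $\|g\|_p^p\leq2C^p\delta$.

Now put $A=\Lambda(u)-\Lambda(w_0)$ and $B=\Lambda(u)-\Lambda(w_1)$. Theorem~\ref{thm:log}(iv) gives
\[
\|A\|_p\leq d_p(u,w_0),\qquad\|B\|_p\leq d_p(u,w_1),
\]
and these bounds tend to $d_p(u,v_0)$ and $d_p(u,v_1)$ as $\delta\to0$. Moreover,
\[
(1-\la)A+\la B=\Lambda(u)-g,\qquad(1-\la)(A-B)=\Lambda(w_1)-g .
\]
So by Theorem~\ref{thm:log}(iii) and Theorem~\ref{thm:main}, as $\delta\to0$,
\[
\|(1-\la)A+\la B\|_p\to d_p(u,v_\la),\qquad\|A-B\|_p\to\frac{d_p(v_\la,v_1)}{1-\la}=d_p(v_0,v_1).
\]
Letting $\delta\to0$ in \eqref{eq:Lp1} and \eqref{eq:Lp2} proves the theorem.
\end{proof}

As in \cite{DL20,Gup25}, uniqueness of geodesics follows.

\begin{cor}
For $p>1$, every metric geodesic in $(\E^p,d_p)$ is a weak geodesic.
\end{cor}

\begin{proof}
Let $\gamma_t$ be a metric geodesic and $v_t$ the weak geodesic with the same endpoints. Put $\ell=d_p(v_0,v_1)$, and suppose that $\gamma_t\neq v_t$ for some $t$. Let $w$ be the midpoint of the weak geodesic joining $\gamma_t$ and $v_t$. Theorem~\ref{thm:uc} gives $d_p(v_0,w)<t\ell$ and $d_p(v_1,w)<(1-t)\ell$, which contradicts the triangle inequality.
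\end{proof}

\end{document}
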